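\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Algebraic cycles on relative compactified Jacobians]{Algebraic cycles on relative compactified Jacobians of linear systems on Enriques surfaces}
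\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sacc\`a showed that relative compactified Jacobians of linear systems on Enriques surfaces give Calabi--Yau manifolds in every odd dimension. We prove that their entire even cohomology is algebraic, and that their odd cohomology comes from the middle cohomology of moduli spaces of the same kind. The Hodge conjecture and the standard conjectures follow, for these manifolds and for their universal covers. The main step is that the even cohomology of a birational moduli space of rank two sheaves is generated by tautological classes.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Markman \cite{Ma}, the cohomology ring of a smooth projective moduli space of stable sheaves on a K3 surface is generated by the K\"unneth components of the Chern character of a universal sheaf. Such spaces also satisfy the standard conjectures \cite{CM}. Markman's proof, like the earlier ones of Ellingsrud--Str\o mme \cite{ES} and Beauville \cite{Bea}, writes the diagonal as a Chern class. On an Enriques surface $T$ this works for sheaves of odd rank. In even rank it cannot work, since the moduli spaces have odd cohomology and $T$ has none.

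The basic examples are the moduli spaces $N$ of semistable sheaves with Euler characteristic $\chi$ and Fitting support in a linear system $|C|$ of genus $g\ge2$. Suppose that $T$ and the polarization are general, that $\chi\ne0$, and that the divisibility of $C$ is coprime to $2\chi$. Sacc\`a \cite{Sa} proved that $N$ is then smooth of dimension $2g-1$, with trivial canonical bundle and with $h^{p,0}(N)=0$ for $0<p<2g-1$. She found the Hodge diamond for $g=2$. Under an assumption on sheaves with non-reduced support, she also proved that $\pi_1(N)=\Z/2$ and that $b_2(N)=11$ for $g\ge3$.

In particular, $H^2(N,\Q)$ is algebraic and the only holomorphic form of positive degree lies in the middle cohomology. We extend these two facts to all degrees.

\begin{thmintro}\label{A}
Let $|C|$ be a linear system of genus $g\ge2$ on any complex Enriques surface $T$, and suppose that the divisibility of $C$ is coprime to $2\chi$. Suppose that every sheaf $F$ in $N$ is stable and satisfies $F\not\cong F\otimes\omega_T$, as is the case under Sacc\`a's hypotheses. Set $n=2g-1$.
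\begin{enumerate}
\item For every $p$, the group $H^{2p}(N,\Q)$ is spanned by algebraic cycles. In particular, $N$ satisfies the Hodge conjecture.
\item $N$ satisfies the Lefschetz standard conjecture, and hence all the standard conjectures.
\item If $T$ is general, there are Hodge structures $V_k$ of weight $n-4k$ such that for every odd $m$
\[
H^m(N,\Q)\cong\bigoplus_{0\le k\le (g-1)/2}V_k\otimes H^{m-n+2k}(T^{[k]},\Q)(-k).
\]
For any $T$, the odd Betti numbers $b_m(N)$ vanish for $m<g$.
\item The universal cover $\wt N\to N$ induces an isomorphism on rational cohomology. Thus (1)--(3) hold for the simply connected Calabi--Yau manifold $\wt N$.
\end{enumerate}
\end{thmintro}

Here $T^{[k]}$ is the Hilbert scheme of points, and $V_k$ is the middle intersection cohomology of an Uhlenbeck space of dimension $n-4k$. The theorem is deduced from the following analogue of Markman's theorem, which applies to a birational model of $N$.

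\begin{thmintro}\label{B}
Let $M$ be the moduli space of stable rank two sheaves on a general Enriques surface, for a generic polarization and a fixed determinant that is not numerically divisible by $2$.
\begin{enumerate}
\item The ring $H^{\ev}(M,\Q)$ is generated by tautological classes.
\item The odd intersection cohomology of the Uhlenbeck space $\ov M$ is concentrated in the middle degree.
\end{enumerate}
\end{thmintro}

The conditions on $\chi$ and on the polarization can be dropped. The moduli space may then be singular, and we obtain the Hodge conjecture in Jannsen's homological form \cite{Ja}.

\begin{thmintro}\label{Cthm}
Let $T$ be general, let $|C|$ have genus $g\geq 2$ and odd divisibility, and let $\chi$ and the polarization be arbitrary. Let $N$ be the component containing the line bundles on smooth curves. Then for every $p$ the Hodge structure $IH^{2p}(N,\Q)$ is of type $(p,p)$, and $W_{-2p}H_{2p}(N,\Q)$ is spanned by algebraic cycles.
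\end{thmintro}

Theorem \ref{B}(1) is proved in two steps. Elementary transformations along a rational curve, together with the automorphisms of $T$, show that even classes above the middle degree are tautological. To get below the middle degree, we embed a projective bundle over $M$ in a moduli space of rank three sheaves, whose cohomology is tautological. Its normal bundle has zero Euler class, and this allows us to apply the Hodge--Riemann relations for semismall maps of de Cataldo and Migliorini \cite{dCM}.

Since \cite{Sa} appeared, Yoshioka \cite{Y1} has verified Sacc\`a's assumption for primitive $C$. Beckmann \cite{Bec} and Nuer--Yoshioka \cite{NY} have shown that moduli spaces of even rank are birational to spaces with $C$ primitive, provided that $c_1$ is not divisible by $2$. This makes her results unconditional and extends them to higher rank, and we rely on it in Section \ref{sec cycles}. Oberdieck \cite{Ob} has conjectured a formula for the perverse Hodge numbers of $N$ in terms of its Betti numbers. To our knowledge, the Hodge conjecture and the standard conjectures for $N$ were open for $g\ge3$. Two questions are left open here: we prove that the even cohomology of $N$ is algebraic but not that it is tautological, and we do not treat classes $C$ divisible by $2$.

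\section{Preliminaries}

\subsection{Set up and notation}\label{setup}
Cohomology has rational coefficients. We write $K=\omega_T$, and $f\colon S\to T$ for the K3 cover, with involution $\iota$. A line bundle is \emph{odd} if its class is not in $2\Num(T)$. The surface $T$ is \emph{general} if $\Pic S=f^*\Pic T$. We use the following consequences of the Torelli theorem \cite[Ch.~VIII]{BHPV}, \cite{BP}, \cite{Do}. On a general $T$ the ample cone is the positive cone, and the image of $\Aut(T)$ in $O(\Num(T))$ has finite index. If $T$ and $T'$ are general, every isometry $\Num(T)\to\Num(T')$ preserving the positive cones is induced by a deformation through general surfaces.

A simple sheaf with $F\cong F\otimes K$ is a direct image from $S$. On a general $T$ we have $f_*\Pic S=2\Num(T)$ numerically, so such a sheaf cannot have odd determinant.

Let $T$ be general, let $L$ be odd, and set $\Delta=4c-L^2$. The \emph{walls} are the hyperplanes $\xi^\perp$ with $\xi\equiv L \pmod 2$ and $-\Delta\le\xi^2<0$. For $H$ on no wall, every $\mu_H$-semistable rank two sheaf with determinant $L$ and $c_2=c$ is $\mu_H$-stable. The moduli space
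\[
M=M_H(L,c)
\]
is then empty, or smooth and projective of odd dimension $n=\Delta-3$. Its canonical class is numerically trivial, and there is a universal sheaf $\mc E$ \cite[\S\S4.5, 4.6, 4.C, 8.3]{HL}.

\subsection{Tautological classes}
Let $\mc F$ be a family of sheaves on $T$ parametrized by $X$. For $\gamma\in H^*(T)$, let $\ch_k(\mc F,\gamma)\in H^{2k}(X)$ be the components of $\ch(\mc F,\gamma)=\int_T\ch(\mc F)\gamma$. We allow formal twists of $\mc F$, which multiply $\ch(\mc F)$ by $\exp(t)$ with $t\in H^2(X)$. If $\ch_0(\mc F,\gamma_0)\neq0$, exactly one twist has $\ch_1(\mc F,\gamma_0)=0$. Universal families are always normalized in this way.

The \emph{tautological ring} $R(M)\subset H^\ev(M)$ is the $\Q$-algebra generated by the classes $\ch_k(\mc E,\gamma)$. It does not depend on $\gamma_0$, because two normalizations differ by a class that is tautological for both. It consists of algebraic classes, since $H^*(T)$ does. We use the same definition in other ranks. For $\alpha\in H^2(T)$, set
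\[
\mu(\alpha)=\int_T\bigl(4c_2(\mc E)-c_1(\mc E)^2\bigr)\alpha\in H^2(M).
\]
Tensoring by a line bundle on $T$ preserves $R(M)$ and $\mu$.

We will find tautological classes by stratifying, in the manner of Atiyah--Bott and Kirwan. A class on a smooth variety $X$ is \emph{pure} if it extends to a smooth compactification. The pure classes of degree $m$ form $W_mH^m(X)$.

\begin{lemma}\label{strata}
Let $X=U_0\supset U_1\supset\dots\supset U_s$ be open subsets of $M$, and suppose that $U_i\setminus U_{i+1}$ is the image of a proper injective map $\Sigma_i\to U_i$ with $\Sigma_i$ smooth. Suppose that every class in $H^m(U_i)$ which is the Gysin image of a pure class on $\Sigma_i$ is the restriction of a tautological class. Then every class in $H^m(M)$ that vanishes on $U_s$ agrees on $X$ with a tautological class.
\end{lemma}
\begin{proof}
Suppose that $y\in H^m(M)$ vanishes on $U_{i+1}$. By strictness of the weight filtration in the Gysin sequence, $y|_{U_i}$ is the image of a pure class on $\Sigma_i$. After subtracting a tautological class, $y$ therefore vanishes on $U_i$. Conclude by descending induction on $i$.
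\end{proof}

\begin{lemma}\label{porteous}
Let $\mc K=[A\to B]$ be a complex of vector bundles in degrees $0,1$ on a smooth variety $X$, of rank $r=\rk A-\rk B$. Suppose that $h^0(\mc K_x)\le m$ for all $x$, and that the locus $\Sigma$ where equality holds is smooth and irreducible of codimension $m(m-r)$. Let $\mc U$ be the kernel bundle on $\Sigma$. Then the Gysin image of a polynomial in the Chern classes of $\mc U$ is a polynomial in the Chern classes of $\mc K$. This remains true if $\mc K$ and $\mc U$ are formally twisted by the same class.
\end{lemma}
\begin{proof}
This is a form of the Porteous formula \cite{FP}. On the Grassmann bundle of $m$-planes $\mc U\subset A$, the map $\mc U\to B$ vanishes in the expected codimension, along a copy of $\Sigma$. So $c_{\mathrm{top}}(\mc U^\vee\otimes B)$ is a positive multiple of $[\Sigma]$. Let $P$ be a symmetric polynomial in the Chern roots $x_i$ of $\mc U^\vee$. Up to a constant factor, the direct image of $P\cdot c_{\mathrm{top}}(\mc U^\vee\otimes B)$ is the coefficient of $(x_1\cdots x_m)^{-1}$ in
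\[
P(x)\prod_{i\ne j}(x_i-x_j)\prod_i\sum_k c_k(B-A)\,x_i^{-r-k}.
\]
This formula is compatible with twists.
\end{proof}

We will apply this to relative $\RHom$ complexes, whose Chern classes are expressed in tautological classes by Grothendieck--Riemann--Roch.

\subsection{The Uhlenbeck space}\label{uhl}
Fix $L$ and $H$, write $M_c=M_H(L,c)$, and let $M_c^{\mathrm{lf}}$ be the locus of locally free sheaves. The morphism
\[
\pi\colon M_c\longrightarrow\ov M_c=\coprod_{k\ge0}M^{\mathrm{lf}}_{c-k}\times\Sym^kT
\]
is defined by a multiple of $\mu(H)$ \cite[\S8.2]{HL}. Moving $H$ in its chamber shows that every $\mu(\alpha)$ is pulled back from $H^2(\ov M_c)$. The fibre over $(E,\sum l_ix_i)$ is a product of punctual Quot schemes $Q_{l_i}$, and $Q_l$ is irreducible of dimension $2l-1$. Hence $\pi$ is semismall. By \cite[Thm.~2.3.1]{dCM}, the pullback of an ample class under a semismall map from a projective manifold satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. In particular this holds for $\mu(H)$.

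Let $IC$ be the intersection complex of $\ov M_c$, placed so that it is generically $\Q$ in degree $0$. It is canonically a direct summand of $R\pi_*\Q$, so $IH^*(\ov M_c)$ is a summand of $H^*(M_c)$ that is stable under the classes $\mu(\alpha)$. Baranovsky \cite[\S\S3--4]{Ba} determined the other summands. He obtained an isomorphism of Hodge structures
\begin{equation}\label{baranovsky}
H^m(M_c)\cong\bigoplus_{k\ge0}\ \bigoplus_{i+j=m-2k}IH^i(\ov M_{c-k})\otimes H^j(T^{[k]})(-k),
\end{equation}
in which the terms with $k>0$ are spanned by the images of algebraic correspondences from the varieties $M_{c'}\times T$ with $c'<c$. His standing hypotheses serve to make semistable sheaves $\mu$-stable and the moduli spaces smooth of the expected dimension, and both properties hold here.

\begin{lemma}\label{stalks}
Along the stratum of points $(E,\sum_{i=1}^s l_ix_i)$ with $\sum l_i=k$, the complex $IC$ has cohomology only in even degrees $2r\le4(k-s)$. After ordering the points $x_i$, its cohomology sheaf in degree $2r$ is a sum of constant sheaves $\Q(-r)$.
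\end{lemma}
\begin{proof}
After ordering the points, $\pi$ is Zariski locally trivial over the stratum. The homology of $Q_l$ is algebraic, with Poincar\'e polynomials given by \cite[\S3]{NaY}
\[
\sum_l P_z(Q_l)\,q^l=\prod_{d\ge1}(1-z^{4d-2}q^d)^{-1}\ \prod_{d\ge1}(1-z^{4d-4}q^d)^{-1}.
\]
The first product is the series of the punctual Hilbert schemes, with length $l$ shifted by $z^{2l}$. Take stalks in the decomposition of $R\pi_*\Q$ underlying \eqref{baranovsky}. By induction on $k$, the Poincar\'e polynomial of the stalk of $IC$ is the product over $i$ of the coefficients of $q^{l_i}$ in the second product. These have degree $4l_i-4$.
\end{proof}

\subsection{A degeneration}\label{degen}

\begin{lemma}\label{T0}
There is a smooth projective family of Enriques surfaces $T_t$ over a disc, with half-fibres $e_t$ of elliptic pencils, such that:
\begin{enumerate}
\item $e_0=\Gamma+\Gamma'$ is of type $I_2$, and every line bundle on $S_0$ has even degree on $f^*e_0$;
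\item for very general $t$, the surface $T_t$ is general and $e_t$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Logarithmic transformations of a rational elliptic surface produce an Enriques surface with a half-fibre $\Gamma+\Gamma'$ of type $I_2$. Its preimage is a cycle of four rational curves $\wt\Gamma,\wt\Gamma',\iota\wt\Gamma,\iota\wt\Gamma'$. The classes $\delta=\wt\Gamma-\iota\wt\Gamma$ and $\delta'=\wt\Gamma'-\iota\wt\Gamma'$ are orthogonal of square $-4$. Let $T_0$ be a very general small deformation on which they stay algebraic. The four curves deform, and by local Torelli the anti-invariant part of $\Pic S_0$ is the saturation of $\Z\delta\oplus\Z\delta'$. The only larger even lattice contains the $(-2)$-class $(\delta+\delta')/2$. This class is not in $\Pic S_0$, since it is orthogonal to an invariant ample class. So any $A\in\Pic S_0$ has $A-\iota^*A=a\delta+a'\delta'$ with $a,a'\in\Z$. Then $A-a\wt\Gamma-a'\wt\Gamma'$ is invariant, hence a pullback, and $A\cdot f^*e_0$ is even.

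Now take a very general disc through $T_0$ in its deformation space. The half-fibre deforms, as $h^1(\mc O(e_0))=0$. On a general surface it is irreducible. It is also smooth, since otherwise its normalization would lift to $S$ and its class would be divisible by $2$.
\end{proof}

We write $T_*$ for a very general member, and $e$ for the half-fibre on either $T_0$ or $T_*$. Suppose that $L\cdot e$ is odd. For $H=H_0+ke$ with $H_0$ ample and $k\gg0$, a sheaf $E$ is $\mu_H$-semistable if and only if it is stable on the generic fibre of the pencil $|2e|$ \cite[\S5.3]{HL}. We denote this moduli space by $M_e(L,c)$. Stability in this sense is not affected by modifications along fibres. By Lemma \ref{T0}(1), no sheaf in $M_e(L,c)$ on $T_0$ is a direct image from $S_0$. Hence, after shrinking the disc, any finite number of the spaces $M_e(L,c)$ form smooth projective families over it.

Both statements of Theorem \ref{B} are invariant under deformation through general surfaces. For the second one, this is because \eqref{baranovsky} determines the intersection Betti numbers from the ordinary ones. Every odd $L$ has odd intersection with some primitive isotropic class, and $O(\Num(T))$ is transitive on such classes. So it is enough to prove Theorem \ref{B} on $T_*$, for $L\cdot e$ odd.

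\begin{lemma}\label{monodromy}
Let $X$ be a product of spaces $M_e(L,c)$ on $T_*$, and let $i$ be odd. Then $\Sym^iH^1(e)\otimes H^*(X)$ contains no nonzero Hodge class.
\end{lemma}
\begin{proof}
A Hodge class on a very general fibre is fixed by a power of the monodromy around $0$. The monodromy is trivial on $H^*(X)$, and is a nontrivial unipotent operator on $H^1(e)$. The invariants of its powers in $\Sym^iH^1(e)$ form a line. So the Hodge class defines a map $H^*(X)^\vee\to\Sym^iH^1(e)$ whose image is a Hodge substructure of rank at most one. The weight is odd, so the image is zero.
\end{proof}

\section{The even cohomology}

In this section we prove the first part of Theorem \ref{B}.

\begin{thm}\label{even}
Let $T$ be general and $L$ odd. Then $H^\ev(M)=R(M)$ for $M=M_H(L,c)$.
\end{thm}

We begin by showing that the quotient $H^*(M)/R(M)$ does not depend on $H$.

\subsection{Change of polarization}

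\begin{prop}\label{wall}
For any two polarizations $H_\pm$ on no wall, the graded spaces $H^*(M_\pm)/R(M_\pm)$ are isomorphic, where $M_\pm=M_{H_\pm}(L,c)$. The isomorphism commutes with the classes $\mu(\alpha)$, and in odd degrees it identifies the summands $IH^*(\ov M_\pm)$.
\end{prop}
\begin{proof}
We may assume that $H_+$ and $H_-$ lie in adjacent chambers. Let $H_0$ be a generic point of the wall between them, and let $U\subset M_\pm$ be the common open set of $\mu_{H_0}$-stable sheaves. We claim that a class on $M_\pm$ vanishing on $U$ is tautological. Both quotients are then identified with the pure cohomology of $U$ modulo tautological classes. Moreover, $U$ is a union of fibres of the two Uhlenbeck maps, which agree on it, so the summands $IC$ correspond. The proposition thus follows from the claim.

We use the description of $M_+\setminus U$ from \cite{EG}. Each of its points is a nonsplit extension
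\[
0\to I_Z\otimes A\to E\to I_W\otimes L\otimes A^{-1}\to0,
\]
where $\xi=2A-L$ satisfies $\xi\cdot H_0=0$ and $\xi\cdot H_+<0$. The subsheaf is unique. Fix $A$ and the lengths $a,b$ of $Z,W$. No class numerically equivalent to $\pm\xi$ is effective, so $\Hom$ and $\Ext^2$ between the two factors vanish. The corresponding stratum $\Sigma$ is therefore an open subset of a $\P^{j-1}$-bundle over $T^{[a]}\times T^{[b]}$, where $n=2a+2b+2j-1$ by Riemann--Roch.

Remove these strata in order of increasing $a$, and let $U'$ be the open set left just before $\Sigma$ is removed. Consider the complex $\RHom(I_Z\otimes A,E)$ on $T^{[a]}\times U'$. Its $\Ext^2$ is dual to $\Hom(E,I_Z\otimes A\otimes K)$, which is zero by $H_+$-stability. By $H_0$-semistability, the image of a nonzero map $I_Z\otimes A\to E$ has saturation $I_{Z'}\otimes A$ with $Z'\subset Z$. For $E\in U'$ this forces $Z'=Z$. So the degeneracy locus is $\Sigma$, which is thus proper over $U'$, and the kernel $\mc U$ is a line bundle. The codimension is the expected one:
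\[
2a+j=1-\chi(I_Z\otimes A,E).
\]

The ring $H^*(T^{[b]})$ is generated by the classes $\ch_k(\mc I_W,\gamma)$ \cite{LQW}. The universal extension then shows that the pure cohomology of $\Sigma$ is generated by $H^*(T^{[a]})$, $c_1(\mc U)$ and $R(M_+)$. By Lemma \ref{porteous}, its Gysin image in $T^{[a]}\times U'$ comes from $H^*(T^{[a]})\otimes R(M_+)$. Its image in $U'$ is therefore tautological, and Lemma \ref{strata} gives the claim for $M_+$. The case of $M_-$ is symmetric.
\end{proof}

\begin{cor}\label{aut}
Suppose that, for one $H$ and one $\alpha\ne0$, the class $\mu(\alpha)$ annihilates $H^\ev(M)/R(M)$. Then this holds for every $H$ and every $\alpha$. The same is true with $IH^m(\ov M)$, $m$ odd, in place of $H^\ev(M)/R(M)$.
\end{cor}
\begin{proof}
The classes $\alpha$ with this property form a subspace of $H^2(T)$, which does not depend on $H$ by Proposition \ref{wall}. Let $\sigma\in\Aut(T)$ act trivially on $\Pic T/2\Pic T$. Then $\sigma^*$, followed by a twist, gives $M_H(L,c)\cong M_{\sigma^*H}(L,c)$. So the subspace is invariant under a subgroup of finite index in $O(\Num(T))$. Such a group acts irreducibly on $H^2(T)$, by Borel's density theorem.
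\end{proof}

\subsection{Transformations along a rational curve}
We now work on $T_0$, with $L\cdot e$ odd. One of $L\cdot\Gamma$ and $L\cdot\Gamma'$ is even, so after relabelling and twisting we may assume that $L\cdot\Gamma=0$.

\begin{prop}\label{rational}
Assume Theorem \ref{even} in dimensions smaller than $n$, and let $M=M_e(L,c)$ have dimension $n$. Then $\mu(\Gamma)\cdot H^\ev(M)\subset R(M)$.
\end{prop}
\begin{proof}
For $E\in M$, let $\mc O_\Gamma(-a)$ be the summand of lowest degree in the rank two bundle $E|_\Gamma/\mathrm{torsion}$, and let $m$ be its multiplicity. On the open set where $a\le0$, the complex $\RHom(E,\mc O_\Gamma(-1))$ is acyclic, since its $\Hom$, its $\Ext^2$ and its Euler characteristic vanish. Its first Chern class is $-\mu(\Gamma)/4$, so $\mu(\Gamma)$ vanishes on this open set.

Stratify the complement by $(a,m)$, and remove the strata in decreasing lexicographic order. We check the hypothesis of Lemma \ref{strata} in even degrees. Fix a stratum $\Sigma$ and set $G=\mc O_\Gamma(-a)$. For $E\in\Sigma$, evaluation gives an exact sequence
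\begin{equation}\label{elem}
0\to E'\to E\to G\otimes\Hom(E,G)^\vee\to0 .
\end{equation}
We have $\chi(E,G)=2-2a$ and $\chi(G,G)=2$. So $E'$ lies in a space $M'=M_e(L-m\Gamma,c')$ of dimension
\[
n'=n-4m(a-1)-2m^2<n.
\]
By assumption and deformation from $T_*$, we have $H^\ev(M')=R(M')$. In particular $M'$ is connected.

Since $\Ext^1(G,G)=0$, we have $\Hom(E',G)=0$. Over the open subset of $M'$ defined by this vanishing, the groups $\Ext^1(G,E')$ form a vector bundle of rank $j=2(a-1)+2m$. As $E$ is torsion free, \eqref{elem} defines an $m$-plane in $\Ext^1(G,E')$. Conversely, if the extension defined by an $m$-plane is torsion free, then it lies in $\Sigma$. Indeed, it is stable, it has $\Hom(E,G)=\C^m$, and every nonzero map $E\to G$ is surjective. Both constructions work in families. So $\Sigma$ is an open subset of a Grassmann bundle over an open subset of $M'$, and its codimension in $M$ is
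\[
n-n'-m(j-m)=m\bigl(m-\chi(E,G)\bigr).
\]
This is the expected codimension for the two-term complex $\RHom(\mc E,G)$.

The even pure cohomology of $\Sigma$ is generated by $R(M')$ and the Chern classes of $\mc U=\Hom(\mc E,G)$. By \eqref{elem}, it is also generated by $R(M)$ and the Chern classes of $\mc U$. Lemma \ref{porteous} shows that its Gysin image is tautological.
\end{proof}

\subsection{Sheaves of rank three}
The next proposition will let us pass from high degrees to low degrees. Orthogonality refers to the Poincar\'e pairing.

\begin{prop}\label{key}
Let $T$ be general, let $L$ be primitive with $L^2<-3\Delta<0$, and let $H$ be a generic polarization in $L^\perp$. Then $M=M_H(L,c)$ has an ample class $\omega$ with the following property. If $y\in H^{n-k}(M)$, $k>0$, and $\omega^ky$ is orthogonal to $R(M)$, then $y$ is orthogonal to $R(M)$.
\end{prop}

The hyperplane $L^\perp$ is not a wall, so $M$ is as in \S\ref{setup}. For $E\in M$, set
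\[
j=-\chi(E)=\tfrac14(\Delta-L^2)-2>n .
\]
Since $E$ is $\mu$-stable of slope $0$, the groups $\Ext^1(E,\mc O_T)$ and $\Ext^1(\mc O_T,E)$ form vector bundles $V$ and $V'$ of rank $j$ on $M$. By Serre duality and the fact that $K$ is torsion, $\ch V'=\ch V^\vee$. Let $p\colon P\to M$ be the bundle of lines in $V$. It carries a universal extension
\begin{equation}\label{univ}
0\to\mc O_P(1)\to\mc G\to\mc E\to0 \qquad\text{on } P\times T.
\end{equation}

\begin{lemma}\label{Z}
The family $\mc G$ defines a closed embedding $i\colon P\to Z$ into a smooth projective moduli space $Z$ of dimension $n+2j-1$, with the following properties.
\begin{enumerate}
\item $H^*(Z)=R(Z)$.
\item There is a class $\omega_Z$, the pullback of an ample class under a semismall map, such that $i^*\omega_Z=p^*\omega$ with $\omega$ ample.
\item $p_*i^*R(Z)=R(M)$.
\item The top Chern class of the normal bundle of $P$ is zero.
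\end{enumerate}
\end{lemma}
\begin{proof}
We use the twisted stability of Matsuki and Wentworth \cite{MW}. For $t\in\Q$, it compares torsion free sheaves first by $\mu_H$ and then by $(\chi(F)+t\,c_1(F)\cdot L)/\rk F$, and it has projective moduli spaces. For $t_0=(j+2)/L^2$, the sheaves $\mc O_T$ and $E$ have the same invariants. Let $\ov Z$ be the moduli space of $t_0$-semistable sheaves of class $[E]+[\mc O_T]$ and determinant $L$. Let $Z$ be the corresponding space for $t$ slightly smaller than $t_0$. There is a morphism $Z\to\ov Z$.

We determine the strictly $t_0$-semistable sheaves. As $H$ is generic in $L^\perp$ and $L$ is primitive, a Jordan--H\"older factor has $c_1=sL$ with $s\in\Z$. If it has rank one, its numerical class is then $u=s[E]+(1-2s)[\mc O_T]$, and
\[
1\ge\chi(u,u)=s^2(1-n)+2s(2s-1)j+(1-2s)^2 .
\]
Since $j>n$, this forces $s=0$, so the factor is $\mc O_T$ or $K$. There cannot be three such factors. So there is exactly one other factor, which lies in $M$ or in $M_H(L\otimes K,c)$ respectively. It follows that $Z$ consists of the $t_0$-stable sheaves and of the nonsplit extensions of the rank two factor by the rank one factor, and that all these sheaves are $t$-stable.

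Let $G,G'\in Z$. As the rank is odd, $G'$ and $G\otimes K$ have different determinants. Hence $\Ext^2(G,G')=\Hom(G',G\otimes K)^\vee=0$. So $Z$ is smooth of dimension $1-\chi(G,G)=n+2j-1$. It has a universal family because $L$ is primitive. The image of $P$ is the locus where $h^0(G)\neq0$. There $h^0(G)=1$, and the section recovers the extension, so $i$ is a closed embedding.

(1) This is the argument of \cite{ES,Bea}. The diagonal of $Z$ is the degeneracy locus of the two-term complex $\RHom(G,G')$ and has the expected codimension. As in Lemma \ref{porteous}, a combination of its components with positive coefficients lies in $R(Z)\otimes R(Z)$. This correspondence is bijective on $H^*(Z)$, and its image is contained in $R(Z)$.

(2) The fibres of $Z\to\ov Z$ of positive dimension are projective spaces $\P^{j-1}$, and they lie over a locus of dimension $n$. Since $n+2(j-1)<\dim Z$, the map is semismall onto its image. Its restriction to $P$ factors through an injective morphism $M\to\ov Z$. Pull back an ample class of $\ov Z$.

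(3) Normalize with a class $\gamma_0\in H^2(T)$ such that $\gamma_0\cdot L\ne0$. Twisting \eqref{univ} so that $\mc E$ is normalized then also normalizes $\mc G$. We twist $V$ and $\mc O_P(1)$ accordingly, and set $h=c_1(\mc O_P(1))$ and $\mc Q=V/\mc O_P(-1)$. Let $R_0\subset R(M)$ be generated by the classes $\ch_k(\mc E,\gamma)$ with $\gamma\in H^0(T)\oplus H^2(T)$. For these $\gamma$ we have $\ch(\mc G,\gamma)=\ch(\mc E,\gamma)$. Riemann--Roch gives
\[
\ch V^\vee=-\ch(\mc E,1)-\ch(\mc E,\mathrm{pt}),\qquad
\ch(\mc G,\mathrm{pt})=\ch(\mc E,\mathrm{pt})+\exp(h)=-\ch(\mc E,1)-\ch\mc Q^\vee .
\]
Thus $R(M)$ is generated over $R_0$ by the Chern classes of $V$, and $i^*R(Z)$ is generated over $R_0$ by those of $\mc Q$. This gives $p_*i^*R(Z)\subset R(M)$. For every partition $\lambda$ with at most $j-1$ parts, the Schur classes satisfy \cite[Ch.~4]{FP}
\[
p_*\bigl(c_{j-1}(\mc Q)\,s_\lambda(\mc Q)\bigr)=s_\lambda(V).
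\]
As $j>\dim M$, these classes span the algebra generated by the Chern classes of $V$. This gives the other inclusion.

(4) In the Grothendieck group of $P$ we have
\[
T_Z=1-\RHom(\mc G,\mc G)=T_M-1+V(1)+V'(-1),\qquad T_P=T_M-1+V(1).
\]
So the normal bundle has the class of $V'(-1)$. Its top Chern class is $c_j(V^\vee(-1))=\pm c_j(V(1))$, which is zero because $V(1)$ has a nowhere vanishing section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The orthogonal complement of $R(M)$ is a Hodge substructure, so we may take $y$ to be a complex class of a single Hodge type. Set $\varphi=i_*p^*$. By (1) and (3), the kernel of $\varphi$ is exactly the orthogonal complement of $R(M)$. The class $\varphi(y)$ has degree
\[
n-k+2j=\dim Z-(k-1),
\]
and $\omega_Z^k\varphi(y)=\varphi(\omega^ky)=0$. So $\varphi(y)$ is primitive for $\omega_Z$. By (4) we have $i^*i_*=0$, and therefore
\[
\int_Z\omega_Z^{k-1}\,\varphi(y)\,\ov{\varphi(y)}=0 .
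\]
The Hodge--Riemann relations hold for $\omega_Z$, by (2) and \cite{dCM}. Hence $\varphi(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
We argue by induction on $n$. By \S\ref{degen} we may work on $T_*$, with $L\cdot e$ odd. Proposition \ref{rational} carries over from $T_0$ to $T_*$ by deformation. By Corollary \ref{aut}, we get $\mu(H)\cdot H^\ev(M)\subset R(M)$ for every $H$. Hard Lefschetz for $\mu(H)$ now gives
\begin{equation}\label{high}
H^m(M)\subset R(M)\qquad\text{for all even } m>n.
\end{equation}

Twisting by line bundles, we can replace $L$ by any class congruent to it modulo $2$, without changing $\Delta$. First make $L$ primitive. Then add a large even multiple of a vector of negative square in a complement of $\Z L$. Now $L$ is primitive with $L^2<-3\Delta$. By Proposition \ref{wall}, we may also take $H$ as in Proposition \ref{key}.

Let $x$ be an even class orthogonal to $R(M)$. If its degree is less than $n$, then $x=0$ by \eqref{high}. Otherwise $x=\omega^ky$ with $k>0$ and $y$ of degree $n-k$, since $n$ is odd. By Proposition \ref{key}, $y$ is orthogonal to $R(M)$. So $y=0$ by the first case, and $x=0$. Poincar\'e duality gives $R(M)=H^\ev(M)$.
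\end{proof}

\section{The odd cohomology}

We turn to the second part of Theorem \ref{B}.

\begin{thm}\label{odd}
Let $T$ be general, $L$ odd, and $M=M_H(L,c)$. Then $IH^m(\ov M)=0$ for every odd $m\ne n$.
\end{thm}

We work on $T_*$ with $M=M_e(L,c)$, twisted so that $L\cdot e=1$. The aim is to show that $\mu(e)$ annihilates the odd intersection cohomology below the middle degree. We first do so on the open set $M^\circ\subset M$ of sheaves that are locally free along $e$.

\begin{prop}\label{elliptic}
If $y\in H^*(M)$ has odd degree, then $\mu(e)y$ vanishes on $M^\circ$.
\end{prop}
\begin{proof}
There is only one stable rank two bundle on $e$ with determinant $L|_e$. So $\mu(e)$ vanishes on the open set where $E|_e$ is stable. For $d\le0$, let $U_d\subset M^\circ$ be the open set where $E|_e$ has no invertible quotient of degree less than $d$. Let $\Sigma\subset U_d$ be the closed set where it has an invertible quotient $\lambda$ of degree $d$; this quotient is unique. Tautological classes have even degree. So by Lemma \ref{strata}, it suffices to show that $\Sigma$ is smooth and that its odd pure classes have zero Gysin image in $U_d$. Set $l=1-2d$.

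\emph{Step 1: the structure of $\Sigma$.} The sheaf $E'=\ker(E\to\lambda)$ lies in a space $M'=M_e(L-e,c')$ of dimension $n-2l$. It is locally free along $e$, and there is an exact sequence
\[
0\to\lambda^-\to E'|_e\to\lambda^+\to0,\qquad \lambda^-=\lambda(-e),\quad\lambda^+=L|_e\otimes\lambda^{-1}.
\]
Consider the relative Quot scheme over $M'^\circ$ of invertible subsheaves of degree $d$ in $E'|_e$. The inverse elementary transformation identifies $\Sigma$ with the open subset where the quotient is invertible. Since $\deg\lambda^+-\deg\lambda^-=l>0$, the map $\psi\colon\Sigma\to M'^\circ$ is smooth of relative dimension $l$. So $\Sigma$ is smooth of dimension $n-l$.

The same count on $M'$ shows that $E'|_e$ is stable for general $E'$. The Quot scheme of such a bundle is a $\P^{l-1}$-bundle over $\Pic^d(e)$. As $M'$ is connected by Theorem \ref{even}, $\Sigma$ is irreducible.

\emph{Step 2: generators.} On $\Sigma\times e$ write $c_1(\lambda)=t+\zeta+d\,[\mathrm{pt}]$. Here $t\in H^2(\Sigma)$, the class $\zeta$ comes from $H^1(\Pic^d(e))\otimes H^1(e)$, and $\zeta^2=-2\theta\,[\mathrm{pt}]$ with $\theta\in H^2(\Sigma)$. We claim that the pure cohomology of $\Sigma$ is spanned by the classes
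\begin{equation}\label{gens}
u\cdot\psi^*\alpha\quad\text{and}\quad u\cdot\psi^*\alpha\cdot b,\qquad u\in\Q[t,\theta],\ \ \alpha\in H^*(M'),\ \ b\in H^1(\Pic^d(e)).
\end{equation}
Let $\wt\Sigma\supset\Sigma$ be a resolution of the closure of $\Sigma$ in the Quot scheme, with its proper map $\wt\psi$ to $M'^\circ$. On $\Sigma\times_{M'^\circ}\wt\Sigma$, the composite $\lambda_2^-\to E'|_e\to\lambda_1^+$ is a section of the rank $l$ bundle with fibres $\Hom(\lambda_2^-,\lambda_1^+)$. Its zero scheme is the diagonal. By Riemann--Roch, the class of the diagonal therefore has the form $\sum a_i\otimes a_i'$, where the $a_i$ are polynomials in the K\"unneth components of $c_1(\lambda)$ and the $a_i'$ are pure. A pure class $\beta$ on $\Sigma$ extends to a pure class $\wt\beta$ on $\wt\Sigma$, and then
\[
\beta=\sum a_i\cdot\psi^*\wt\psi_*(a_i'\wt\beta).
\]
The classes $\wt\psi_*(a_i'\wt\beta)$ are pure, so they extend to $M'$. This proves the claim.

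\emph{Step 3: the Gysin images.} For fixed $u$, the Gysin images of the classes of the second kind in \eqref{gens} define a morphism of Hodge structures from $H^1(e)\otimes H^*(M')$ to the pure cohomology of $U_d$. By semisimplicity it lifts to $H^*(M)$, so it is zero by Lemma \ref{monodromy}.

For the first kind, consider $\RHom(E',E)$ on $M'\times U_d$. The two sheaves are stable of the same slope on the generic fibre of $|2e|$. So any nonzero map $E'\to E$ or $E\to E'\otimes K$ is injective. Comparing determinants excludes the latter, and so $\Ext^2(E',E)=0$. The cokernel of a nonzero map $E'\to E$ has determinant $\mc O(e)$ and Euler characteristic $d$. Modulo its zero-dimensional torsion it is a line bundle on $e$, of degree at least $d$ because $E\in U_d$. So there is no torsion, $E\in\Sigma$, and $E'=\psi(E)$. The degeneracy locus is thus a copy of $\Sigma$, its kernel $\mc U$ is a line bundle, and its codimension is $n-l=1-\chi(E',E)$, as expected.

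On $\Sigma\times T$ we have $0\to\mc E'\otimes\mc U\to\mc E\to\lambda\to0$. Moreover $\ch(\lambda,1)=(d-\theta)\exp(t)$, and $\ch(\lambda,\gamma)=(\gamma\cdot e)\exp(t)$ for $\gamma\in H^2(T)$. Hence $t$ and $\theta$ are polynomials in $c_1(\mc U)$ and in tautological classes of $M$ and $M'$. By Lemma \ref{porteous}, the Gysin image of $u\cdot\psi^*\alpha$ in $M'\times U_d$ comes from $H^*(M')\otimes R(M)$. So its image in $U_d$ is tautological, and it vanishes if the degree is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
We use induction on $n$. Let $\ov M^\circ\subset\ov M$ be the open set where the zero-cycle avoids $e$, so that $M^\circ=\pi^{-1}(\ov M^\circ)$. We claim that
\begin{equation}\label{inj}
IH^m(\ov M)\longrightarrow IH^m(\ov M^\circ)\quad\text{is injective for odd } m\le n.
\end{equation}
Stratify the complement of $\ov M^\circ$ by the multiplicities of the points on $e$ and off $e$. Let $\Sigma$ be a stratum with $a\ge1$ points on $e$, $b$ points off $e$, and total multiplicity $k$. It has codimension $4k-a-2b$. After ordering the points, it becomes an open subset of $M^{\mathrm{lf}}_{c-k}\times e^a\times T^b$. By Lemma \ref{stalks} and Verdier duality, the cohomology sheaves of $i_\Sigma^!IC$ then become sums of constant sheaves $\Q(-r)$ in degrees
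\[
2r\ge2(4k-a-2b)-4(k-a-b)=4k+2a .
\]
The kernel in \eqref{inj} is pure of weight $m$. So each of its simple constituents occurs, for some stratum and up to a Tate twist, in the pure cohomology of $M^{\mathrm{lf}}_{c-k}\times e^a\times T^b$ in an odd degree
\[
m-2r<n-4k=\dim M_{c-k}.
\]
The pure cohomology of $M^{\mathrm{lf}}_{c-k}$ is a quotient of $IH^*(\ov M_{c-k})$. In these degrees it is even by induction, and algebraic by Theorem \ref{even}. So the constituent occurs, up to a twist, in the odd cohomology of $e^a$, and hence in $\Sym^iH^1(e)$ for some odd $i$. By Lemma \ref{monodromy}, no such constituent occurs in $H^*(M)$. This proves \eqref{inj}.

Let $y\in IH^m(\ov M)$ with $m$ odd and $m\le n-2$. Then $\mu(e)y$ lies in $IH^{m+2}(\ov M)$, so it is zero by Proposition \ref{elliptic} and \eqref{inj}. By Corollary \ref{aut}, for every polarization $H$ the class $\mu(H)$ annihilates $IH^m$ of the corresponding Uhlenbeck space. Hard Lefschetz shows that this group is zero. The case $m>n$ follows by duality.
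\end{proof}

\begin{cor}\label{BM}
$M$ satisfies the Lefschetz standard conjecture.
\end{cor}
\begin{proof}
We follow Arapura \cite{Ar} and use induction on $c$. Let $m<n$. If $m$ is even, $H^m(M)$ is algebraic. If $m$ is odd, Theorem \ref{odd} and \S\ref{uhl} show that it is spanned by the images of algebraic correspondences from the varieties $M_{c'}\times T$ with $c'<c$. In both cases there is an algebraic surjection $\Phi\colon\bigoplus H^{m_i}(X_i)\to H^m(M)$, where the $X_i$ satisfy the conjecture. For such varieties there is an algebraic isomorphism $s$ from the dual of $\bigoplus H^{m_i}(X_i)$ to $\bigoplus H^{m_i}(X_i)$ which defines a polarization. A polarization is nondegenerate on the Hodge substructure $\operatorname{im}\Phi^t$. Hence $\Phi s\Phi^t\colon H^{2n-m}(M)\to H^m(M)$ is an algebraic isomorphism. The existence of such isomorphisms for all $m<n$ is equivalent to the conjecture \cite[\S4]{Kl}.
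\end{proof}

\section{Algebraic cycles on $N$}\label{sec cycles}

In this section we deduce Theorems \ref{A} and \ref{Cthm}. On a general surface, the first three statements of Theorem \ref{A} hold in every even rank.

\begin{thm}\label{bridgeland}
Let $T$ be general, and let $v$ be a primitive Mukai vector of even rank with odd first Chern class and $v^2=2g-2\geq 2$. Let $N$ be the moduli space of objects of class $v$ and fixed determinant that are stable for a generic Bridgeland stability condition in the distinguished component. Then statements (1)--(3) of Theorem \ref{A} hold for $N$.
\end{thm}

This includes the Gieseker moduli spaces, twisted or not, that contain no strictly semistable sheaves.

\begin{proof}
By \cite[Thm.~1.3]{NY}, $N$ has trivial canonical bundle and is birational to a moduli space with Mukai vector $(0,C,\chi)$, where $C$ has degree one on a half-fibre. As $C$ is primitive, a twist by a line bundle makes $\chi=-1$. The reflection functor of the exceptional object $\mc O_T$ then takes this vector to one of rank two with $c_1=C$. By \cite[Thm.~1.1]{NY}, the birational class of the moduli space does not depend on the generic stability condition. So $N$ is birational to some $M=M_H(L,c)$ with $L$ odd. The three statements hold for $M$ by Theorem \ref{even}, Corollary \ref{BM}, and Theorem \ref{odd} combined with \eqref{baranovsky}. Here
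\[
V_k=IH^{n-4k}(\ov M_{c-k}).
\]

Since $N$ and $M$ have numerically trivial canonical classes, they are $K$-equivalent. By motivic integration they have the same class in the completed Grothendieck ring of varieties. Arapura and Kang \cite{AK} showed that this class determines the Hodge structures of a smooth projective variety, and whether it satisfies the Hodge conjecture. This gives (1) and (3).

Their argument also gives (2). For $X$ smooth and projective, let $a_p(X)$ be the rank of the group of codimension $p$ cycles modulo homological equivalence, or modulo numerical equivalence. In either case $\sum a_p(X)z^p$ satisfies the blow-up relation. So by \cite{Bi} it extends to an additive map on the Grothendieck ring. This map turns multiplication by the affine line into multiplication by $z$, and its degree is bounded by the dimension, so it extends to the completion. Apply this to $M\times M$ and $N\times N$. Homological and numerical equivalence agree on the first, and hence on the second. In characteristic zero, their agreement on $X\times X$ is equivalent to the Lefschetz standard conjecture for $X$ \cite[\S\S4--5]{Kl}.
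\end{proof}

\subsection{The universal cover}
The following argument is similar to the usual vanishing for nontrivial rank one local systems on a torus.

\begin{prop}\label{cover}
Let $N$ be as in Theorem \ref{A}, with $T$ general. Then $H^*(\wt N)=H^*(N)$.
\end{prop}
\begin{proof}
We have $\pi_1(N)=\Z/2$ by \cite[Thm.~1.3]{NY}. Let $\mathbb L$ be the nontrivial rank one local system on $N$, and let $\eta\in H^1(T,\Z/2)$ be the class of $f$. By \cite[\S3]{Sa}, the monodromy of $\mathbb L$ on the Jacobian of a smooth curve in $|C|$ is given by the restriction of $\eta$. We show that $\mathbb L$ has no cohomology on any fibre of the support morphism $N\to|C|$, which implies $H^*(N,\mathbb L)=0$.

Consider a member $D=\sum m_iD_i$ of $|C|$. As $C$ is odd, some component, say $D_1$, has odd class and odd multiplicity. The class $\eta$ is nonzero on the normalization of $D_1$, since otherwise $D_1$ would be a direct image from $S$. Let $W$ be an analytic neighbourhood of $D$ that retracts onto it. The group $H^1(W,\Z)$ surjects onto the first cohomology of the normalization of $D_{\mathrm{red}}$. So there is $a\in H^1(W,\Z)$ with $\langle a\cup\eta,[D]\rangle\ne0$.

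Tensoring by the flat line bundles on $W$ with holonomy $\exp(2\pi isa)$, for $s\in\mathbb R/\Z$, defines a circle action on the open set of sheaves in $N$ supported in $W$. For a line bundle on a smooth curve $D'$ near $D$, the monodromy of $\mathbb L$ along the orbit is given by $\langle a\cup\eta,[D']\rangle=\langle a\cup\eta,[D]\rangle$, so it is $-1$. These sheaves are dense, so the same holds for every orbit in the fibre over $D$. A full turn of the circle thus acts on the cohomology of this fibre, with coefficients in $\mathbb L$, both as the identity and as $-1$. Hence this cohomology is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The vector $(0,C,\chi)$ is primitive and $C$ is odd. So for general $T$ we may apply Theorem \ref{bridgeland} and Proposition \ref{cover}. The bound on odd Betti numbers holds because a nonzero term in (3) has $m\ge n-2k\ge g$.

For arbitrary $T$, deform $T$ together with $\mc O(C)$ and the polarization. By hypothesis, all sheaves in $N$ are stable with $\Ext^2(F,F)=0$. So the relative moduli space is smooth and projective near $T$, and its very general fibre is of the kind just treated. Statement (4) and the Betti numbers are topological. Statements (1) and (2) say that certain flat classes are algebraic, and they pass to every fibre by specialization of cycles.
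\end{proof}

\subsection{The singular case}
We realize the intersection cohomology of $N$ as a direct summand of the cohomology of a smooth moduli space of higher genus.

\begin{proof}[Proof of Theorem \ref{Cthm}]
For $B\in H^2(T)$, we use $B$-twisted stability of one-dimensional sheaves \cite{Y2}. It is defined by the slope $(\chi(F)+B\cdot c_1(F))/(H\cdot c_1(F))$. Let $e$ be a half-fibre of large degree, and set $x=2\chi\,(H\cdot e)/(H\cdot C)$. Choose an integer $\chi'$ with $|\chi'-x|\le C^2$ and $\chi+\chi'$ coprime to $C^2$. Choose $B\in C^\perp$ with $\chi'+2B\cdot e=x$. Then $(0,C,\chi)$ and $(0,2e,\chi')$ have the same slope.

The projection of $e$ to the negative definite space $C^\perp$ has square $-(C\cdot e)^2/C^2$. So we can make $B$ as small as we like by increasing the degree of $e$. The $B$-twisted version $N'$ of $N$ then maps birationally onto $N$.

A prime dividing $C+2e$ divides $C\cdot e$ and $C^2+2C\cdot e$, and hence $C^2$. So $v=(0,C+2e,\chi+\chi')$ is primitive. Let $\ov X$ be the moduli space of $B$-semistable sheaves of class $v$ and determinant $\mc O(C+2e)$. Let $X\to\ov X$ be the moduli space for a generic small perturbation of $B$ that makes $(0,C,\chi)$ the class of smaller slope. Theorem \ref{bridgeland} applies to $X$, which has dimension $n+2j$ with $j=2C\cdot e$.

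Let $J$ be the closure of the locus of line bundles on smooth curves in the moduli space of $B$-semistable sheaves of class $(0,2e,\chi')$. It is a projective surface. Set $Y=N'\times J$. Direct sum defines a finite and generically injective map $\sigma\colon Y\to\ov X$. Over a general point $(F,G)$ of $Y$, the fibre of $X\to\ov X$ is $\P(\Ext^1(G,F))=\P^{j-1}$. These fibres sweep out a projective bundle of codimension $j-1$ in $X$. As in Lemma \ref{Z}(4), its normal bundle has class $\mc O(-1)^{\oplus j}-\mc O$ on each fibre. So its Euler class has degree $\pm j$ there.

Choose a resolution $\rho\colon\wt Y\to Y$ and a smooth compactification $P$ of the projective bundle, with morphisms $q\colon P\to\wt Y$ and $i\colon P\to X$. Let $\beta\colon R\rho_*\Q\to IC_Y$ be the projection onto the summand with full support. The operator $q_*i^*i_*q^*$ is defined on complexes over $\ov X$. The endomorphism that it induces on the simple summand $\sigma_*IC_Y$ is generically $\pm j$, so it is invertible. Therefore
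\[
\beta\,q_*i^*\colon H^{m+2j-2}(X)(j-1)\longrightarrow IH^m(Y)
\]
is a surjection of Hodge structures. It follows that $IH^{2p}(Y)$ is of type $(p,p)$.

The map $\rho_*$ from $H^*(\wt Y)$ to the homology of $Y$ factors through $\beta$, since the space of morphisms from $R\rho_*\Q[2\dim Y]$ to the dualizing complex is one-dimensional. Its image is the lowest weight part of the homology. So in even degrees this part is $\rho_*q_*i^*H^\ev(X)$, which is spanned by algebraic cycles. Finally, $Y\to N$ is proper and surjective. Hence $IH^*(N)$ is a Hodge substructure of $IH^*(Y)$, and the lowest weight homology of $Y$ surjects onto that of $N$.
\end{proof}

\end{document}
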